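\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title{Rotating vacua for arrays of detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when several Unruh--DeWitt detectors in circular motion can all remain unexcited in one state of a massless scalar field in unbounded Minkowski space. Any finite number of detectors that rotate rigidly in a plane containing the axis have such a rotating vacuum, at any speeds below that of light, on every frequency band that is bounded away from zero and lies below the angular velocity. The state is pure, stationary and Hadamard. It is given by an explicit Bogolubov transformation and is unitarily inequivalent to the Minkowski vacuum. Conversely, rigid rotation is necessary, which excludes Trocheris--Takeno observers at different radii. Coplanarity is also necessary, except at a discrete set of large separations. For two detectors we obtain the classification at all frequencies. For an arbitrary rigid array we find the least total excitation rate over all states of the field.
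\end{abstract}

\maketitle

\section{Introduction}

An inertial detector is not excited in the Minkowski vacuum, and a uniformly accelerated detector is not excited in the Rindler vacuum \cite{unruh}. In both cases one state serves many observers at once, and this gives the word ``vacuum'' an operational meaning. We ask which sets of rotating observers have a vacuum in the same sense.

In inertial cylindrical coordinates $(t,r,\theta,z)$, consider an array of $N$ detectors on the distinct world-lines
\begin{equation}
x_j(t)=(t,\;r_j,\;\theta_j+\Omega_jt,\;z_j),\qquad r_j,\Omega_j>0,\qquad v_j=\Omega_jr_j<1,
\label{orbits}
\end{equation}
and put $\gamma_j=(1-v_j^2)^{-1/2}$. The array is \emph{rigid} if all the $\Omega_j$ are equal. A rigid array is \emph{coplanar} if all the differences $\theta_j-\theta_l$ are multiples of $\pi$, so that it lies in a rotating plane through the axis. Observers at rest in the Trocheris--Takeno frame \cite{takeno} with parameter $\Omega_0$ have instead $\Omega_j=\tanh(\Omega_0r_j)/r_j$.

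Denardo and Percacci, and Letaw and Pfautsch \cite{letaw}, found that quantization in rigidly rotating coordinates returns the Minkowski vacuum $|0,M\rangle$, although a rotating detector is excited in that state. Davies, Dray and Manogue \cite{davies} removed the excitation by placing a reflecting wall inside the light cylinder. Working without a wall, De Lorenci, De Paola and Svaiter \cite{source} argued that the Trocheris--Takeno frame has a vacuum of its own, with non-zero Bogolubov coefficients $\beta$. Their rotating detector was still excited in that state.

Recently Natzuka Junior, Zarro and Soares \cite{natzuka} showed that the inertial modes, rewritten in Trocheris--Takeno coordinates, have $\beta=0$. (The modes of Ref.~\cite{source} differ from these by the sign of $\Omega_0$.) They also showed that neither rotating time evolution selects a global ground state, while noting that other Hadamard states are not excluded. Korsbakken and Leinaas \cite{leinaas} had observed that modes of opposite Killing energy can be mixed to give many stationary vacua, and used an event horizon to select one. Circular motion has no horizon. We shall use the same freedom and let the detectors make the selection.

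For a single detector mode, this amounts to undoing the squeezing between that mode and its partner, in the sense of Hotta, Sch\"utzhold and Unruh \cite{hotta}. With several detectors there is a new difficulty. They exchange light signals, so their modes do not commute and cannot be treated one at a time. Whether a common vacuum exists then depends on the geometry of the array.

A detector with proper energy gap $E$ has frequency $\sigma=E/\gamma_j$ in inertial time. A \emph{band} is an interval $I=(\sigma_1,\sigma_2)$ with $0<\sigma_1<\sigma_2<\infty$. We call a state a \emph{rotating vacuum} of the array on $I$ if the excitation rates $R_j(\sigma)$, defined in Eq.~(\ref{rate}), vanish for every $j$ and every $\sigma\in I$. With $\Omega=\max_j\Omega_j$, our results are the following.

\begin{enumerate}
\item[(i)] Every rigid coplanar array has a rotating vacuum on every band contained in $(0,\Omega)$. The state can be taken pure, Gaussian, invariant under the flow of $\partial_t+\Omega\partial_\theta$, and Hadamard on all of Minkowski space.

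\item[(ii)] If an array has a rotating vacuum on every such band, then it is rigid, and any two of its detectors with $|z_j-z_l|\le4/\Omega$ are coplanar. For arrays of height at most $4/\Omega$, the hypothesis of (i) is therefore necessary and sufficient.

\item[(iii)] Two detectors have a rotating vacuum on every band in $(0,\infty)$ if and only if $\Omega_1=\Omega_2$ and either they are coplanar or $\tan\Omega\lambda=\Omega\lambda$. Here $2\lambda$ is the inertial time that light takes to go from one to the other and back.

\item[(iv)] For any rigid array and any state, $\sum_jR_j(\sigma)\ge\tr C_-(\sigma)$. Here $C$ is the explicit $N\times N$ matrix (\ref{closed}), and $\tr C_-$ is the sum of the absolute values of its negative eigenvalues. For all but finitely many $\sigma>0$, the bound is attained by a state with the properties listed in (i).

\item[(v)] No rotating vacuum is a density matrix on the Minkowski Fock space.
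\end{enumerate}

Section~\ref{quant} constructs the quantization adapted to a rigid array and its Bogolubov coefficients. Section~\ref{rates} computes the excitation rates and proves (i)--(v). Section~\ref{summary} discusses the results. The positivity property on which (i) rests is proved in the Appendix. We set $\hbar=c=1$.

\section{Canonical quantization adapted to a rotating array}
\label{quant}

The inertial expansion of the field is
\begin{equation}
\phi=\frac1{\sqrt{8\pi^2}}\sum_m\int_0^\infty\!d\omega\int_{-\omega}^{\omega}\!dk\,
\left[b_{\omega mk}\,J_m(qr)\,e^{im\theta+ikz-i\omega t}+{\rm h.c.}\right],
\qquad q=\sqrt{\omega^2-k^2},
\label{inertial}
\end{equation}
where the $b_{\omega mk}$ are canonically normalized and annihilate $|0,M\rangle$.

In this section the array is rigid. For $\sigma>0$ put $\omega_m=\sigma+m\Omega$. Let ${\cal H}_\pm(\sigma)$ be the space of square-integrable functions of $(m,k)$ with $\pm\omega_m>0$ and $|k|<|\omega_m|$. We collect the mode operators into two columns,
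\begin{equation}
b(\sigma)_{mk}=b_{\omega_m,m,k}\quad(\omega_m>0),\qquad
d^\dagger(\sigma)_{mk}=(-1)^m\,b^\dagger_{-\omega_m,-m,-k}\quad(\omega_m<0).
\end{equation}
Each inertial mode of non-zero corotating energy occurs exactly once: in $b$ if that energy is positive, and in $d$ if it is negative. Then
\begin{equation}
\phi(x)=\frac1{\sqrt{2\pi}}\int_0^\infty d\sigma\,e^{-i\sigma t}
\left[P_x\,b(\sigma)+Q_x\,d^\dagger(\sigma)\right]+{\rm h.c.}
\label{rot}
\end{equation}
The rows $P_x$ and $Q_x$ act on ${\cal H}_+$ and ${\cal H}_-$ respectively. Both have the components $(4\pi)^{-1/2}J_m(qr)e^{im(\theta-\Omega t)+ikz}$, with $q^2=\omega_m^2-k^2$.

These rows are constant along each world-line of the array. Stacking them gives maps $P:{\cal H}_+\to\mathbb C^N$ and $Q:{\cal H}_-\to\mathbb C^N$, whose adjoints we denote by a star. Kapteyn's inequality \cite{watson} states that
\begin{equation}
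|J_m(my)|\le\left[\frac{y\,e^{\sqrt{1-y^2}}}{1+\sqrt{1-y^2}}\right]^{|m|},\qquad 0\le y\le1,
\label{kapteyn}
\end{equation}
where the bracket increases strictly from $0$ to $1$. Since $qr_j\le\sigma r_j+|m|v_j$, the components of $P$ and $Q$ decay exponentially once $|m|$ exceeds a constant times $\sigma$. Hence $PP^*$ and $QQ^*$ are continuous and polynomially bounded in $\sigma$.

The detectors couple to the $N$ operators $A(\sigma)=Pb+Qd^\dagger$, which satisfy
\begin{equation}
[A_j(\sigma),A_l^\dagger(\sigma')]=C_{jl}(\sigma)\,\delta(\sigma-\sigma'),\qquad C=PP^*-QQ^*.
\label{C}
\end{equation}
By Eq.~(\ref{rot}), $C_{jl}(\sigma)=\int dt\,e^{i\sigma t}[\phi(x_j(t)),\phi(x_l(0))]$. For $j\ne l$ the commutator equals $(2\pi i)^{-1}\sgn(t)\,\delta(F(t))$, where
\begin{equation}
F(t)=t^2-r_j^2-r_l^2-(z_j-z_l)^2+2r_jr_l\cos(\Omega t+\theta_j-\theta_l)
\label{F}
\end{equation}
is the squared interval. We have $F(0)<0$ and $F''\ge2(1-v_jv_l)>0$. So $F$ has exactly two roots $t_-<0<t_+$, and the numbers $D_\pm=\pm F'(t_\pm)/2$ are positive. They are the Li\'enard--Wiechert distances for light sent each way between the two detectors. Thus
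\begin{equation}
C_{jl}(\sigma)=\frac1{4\pi i}\left(\frac{e^{i\sigma t_+}}{D_+}-\frac{e^{i\sigma t_-}}{D_-}\right)\quad(j\neq l),
\qquad C_{jj}(\sigma)=\frac{\gamma_j^2\sigma}{2\pi}.
\label{closed}
\end{equation}
The diagonal value follows by letting two detectors approach each other along $z$, since the mode sums in (\ref{C}) are continuous in the positions. The function $\det C(\sigma)$ is entire, and it is non-zero for large real $\sigma$, where the diagonal dominates. So $C$ is invertible for all but finitely many $\sigma>0$.

Fix a band $I$ such that $C$ is invertible on its closure. Let $\Pi_\pm$ project onto the positive and negative eigenspaces of $C$. Regard $P_\pm=\Pi_\pm P$ and $Q_\pm=\Pi_\pm Q$ as maps into those eigenspaces. By (\ref{C}),
\begin{equation}
P_+P_+^*>Q_+Q_+^*,\qquad Q_-Q_-^*>P_-P_-^*,\qquad P_+P_-^*=Q_+Q_-^*.
\label{blocks}
\end{equation}
We look for a map $Z(\sigma):{\cal H}_-\to{\cal H}_+$ and a constant $\zeta$ such that, on $I$,
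\begin{equation}
P_+Z=Q_+,\qquad Q_-Z^*=P_-,\qquad \|Z\|\le\zeta<1.
\label{Zcond}
\end{equation}
Put
\begin{equation}
Z_1=P_+^*(P_+P_+^*)^{-1}Q_+,\qquad Z_2=P_-^*(Q_-Q_-^*)^{-1}Q_-.
\end{equation}
Their norms are $\|(P_+P_+^*)^{-1/2}Q_+\|$ and $\|(Q_-Q_-^*)^{-1/2}P_-\|$. By (\ref{blocks}) and continuity, both are smaller than some $\zeta<1$ throughout $I$. In the main case $C>0$ this already solves the problem:
\begin{equation}
Z=P^*(PP^*)^{-1}Q.
\label{Zpos}
\end{equation}

In general, let $E_1$ and $E_2$ be the orthogonal projections onto the ranges of $P_+^*$ and $Q_-^*$. The equations in (\ref{Zcond}) prescribe one block row, $E_1Z=Z_1$, and one block column, $ZE_2=Z_2$. By the last relation in (\ref{blocks}), these agree on the common block $Z_0=E_1Z_2=Z_1E_2$. We use the completion theorem of Parrott and of Davis, Kahan and Weinberger \cite{parrott}: if the first block row and the first block column of a $2\times2$ operator matrix $X$ have norms below $\zeta$, then the choice $X_{22}=-X_{21}X_{11}^*(\zeta^2-X_{11}X_{11}^*)^{-1}X_{12}$ gives $\|X\|\le\zeta$. A solution of (\ref{Zcond}) is therefore
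\begin{equation}
Z=Z_1+Z_2-Z_0-(Z_2-Z_0)Z_0^*(\zeta^2-Z_0Z_0^*)^{-1}(Z_1-Z_0).
\label{Zgen}
\end{equation}
Every term begins with $P^*$ and ends with $Q$. Hence $Z=P^*MQ$, where $M(\sigma)$ is a bounded continuous $N\times N$ matrix on $I$. Outside $I$ we set $Z=0$.

We now define the rotating mode operators by
\begin{equation}
a=(1-ZZ^*)^{-1/2}(b+Zd^\dagger),\qquad
c^\dagger=(1-Z^*Z)^{-1/2}(d^\dagger+Z^*b).
\label{bog}
\end{equation}
The commutator matrices of the two brackets with their own adjoints are $1-ZZ^*$ and $Z^*Z-1$, and the mixed one is $Z-Z=0$. So $a$ and $c$ are independent canonical annihilation operators. The transformation is bounded, with the bounded inverse
\begin{equation}
\begin{pmatrix}b\\ d^\dagger\end{pmatrix}
=\begin{pmatrix}1\\-Z^*\end{pmatrix}(1-ZZ^*)^{-1/2}a
+\begin{pmatrix}-Z\\1\end{pmatrix}(1-Z^*Z)^{-1/2}c^\dagger.
\label{inverse}
\end{equation}
The conditions $a|0,Z\rangle=c|0,Z\rangle=0$ thus define a pure Gaussian state. The flow of $\partial_t+\Omega\partial_\theta$ multiplies $b(\sigma)$ and $d^\dagger(\sigma)$ by the same phase, so it leaves this state invariant.

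Substituting (\ref{inverse}) in (\ref{rot}) gives the Wightman function:
\begin{equation}
G^+_Z(x,x')-G^+_M(x,x')=\frac1\pi\,{\rm Re}\int_Id\sigma\,e^{-i\sigma(t-t')}\,
(P_x,Q_x)\,K\,(P_{x'},Q_{x'})^*,
\label{wight}
\end{equation}
where
\begin{equation}
K=\begin{pmatrix}Z(1-Z^*Z)^{-1}Z^*&-Z(1-Z^*Z)^{-1}\\-(1-Z^*Z)^{-1}Z^*&Z^*(1-ZZ^*)^{-1}Z\end{pmatrix}.
\end{equation}
Because $Z=P^*MQ$, each block of $K$ is a bounded $N\times N$ matrix with $P^*$ or $Q^*$ on its left and $P$ or $Q$ on its right. The points $x$ and $x'$ therefore enter only through the exponential and the rows $P_xP^*$, $Q_xQ^*$, $P_{x'}P^*$ and $Q_{x'}Q^*$.

By (\ref{kapteyn}), these rows are series in $m$ that converge exponentially, uniformly in $\sigma\in I$ and in the space-time point. Since $J_m(qr)e^{im\theta}$ is an average of plane waves, each Cartesian derivative costs at most a factor of order $1+|m|$. Thus (\ref{wight}) is smooth, and $|0,Z\rangle$ is Hadamard everywhere, including on and beyond the light cylinder.

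The Bogolubov coefficient in (\ref{bog}) is $\beta=(1-ZZ^*)^{-1/2}Z$. When $C>0$, Eq.~(\ref{Zpos}) gives $(1-Z^*Z)^{-1}=1+Q^*C^{-1}Q$, and therefore
\begin{equation}
\beta^*\beta=Q^*C^{-1}Q\neq0.
\label{beta}
\end{equation}

\section{Excitation rates of the detectors}
\label{rates}

We switch the detectors with a function $\chi(t/L)$, where $\chi$ is real, smooth and compactly supported, and $\int\chi^2=1$. In first-order perturbation theory \cite{unruh} the excitation of detector $j$ is governed by
\begin{equation}
A_j^L(\sigma)=\frac1{\sqrt L}\int dt\,\chi(t/L)\,e^{i\sigma t}\phi(x_j(t)),\qquad
R_j(\sigma)=\limsup_{L\to\infty}\,\langle A_j^{L\dagger}A_j^L\rangle.
\label{rate}
\end{equation}
The usual response per unit proper time is $R_j/\gamma_j$. In the lower bounds below, the state may be any state in which the second moments of these operators are defined. It need not be Gaussian or stationary.

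For a rigid array, and in particular for any single detector, Eq.~(\ref{rot}) gives
\begin{equation}
A_j^L(\sigma)=\sqrt L\int_{-\infty}^{\infty}d\sigma'\,\hat\chi\big(L(\sigma-\sigma')\big)A_j(\sigma').
\label{packet}
\end{equation}
Here $\hat\chi(u)=(2\pi)^{-1/2}\int\chi(t)e^{iut}dt$ and $A_j(-\sigma')=A_j^\dagger(\sigma')$. The weight $L|\hat\chi(Lu)|^2$ is a rapidly decreasing approximation to $\delta(u)$. Hence $[A^L_j,A_l^{L\dagger}]\to C_{jl}(\sigma)$, and the rate in the Minkowski vacuum is $R_j^M=(QQ^*)_{jj}>0$.

\emph{The least excitation rate.} Let the array be rigid. For a unit eigenvector $e$ of $C(\sigma)$, put $B_e=\sum_j\bar e_jA_j^L$. In every state,
\begin{equation}
\langle B_e^\dagger B_e\rangle=\langle B_eB_e^\dagger\rangle-[B_e,B_e^\dagger]\ge-e^*Ce+o(1).
\end{equation}
The left side is also non-negative. Summing over an orthonormal eigenbasis gives
\begin{equation}
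\sum_jR_j(\sigma)\ge\tr C_-(\sigma).
\label{floor}
\end{equation}

Now let $\sigma$ lie in a band of the kind used in Section~\ref{quant}. By (\ref{inverse}),
\begin{equation}
A=(P-QZ^*)(1-ZZ^*)^{-1/2}a+(Q-PZ)(1-Z^*Z)^{-1/2}c^\dagger.
\end{equation}
The rates in $|0,Z\rangle$ are therefore the diagonal entries of $(Q-PZ)(1-Z^*Z)^{-1}(Q-PZ)^*$, a matrix that is continuous on $I$. By (\ref{Zcond}), $\Pi_+A$ contains only annihilation operators, so it contributes nothing to the trace. Likewise $\Pi_-A$ contains only creation operators, so its contribution is minus the trace of its commutator matrix, which is $\tr C_-$. Equality holds in (\ref{floor}), and (iv) is proved.

In particular, a rotating vacuum on $I$ requires $C\ge0$ on $I$, and one exists if $C>0$ on the closure of $I$. In the Appendix we show that every rigid coplanar array satisfies
\begin{equation}
C(\sigma)\ge C^{(0)}(\sigma)>0\qquad(0<\sigma\le\Omega),
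\label{key}
\end{equation}
where $C^{(0)}$ is the matrix of the same array at rest. The state $|0,Z\rangle$, with $Z$ given by (\ref{Zpos}), is then a rotating vacuum. This proves (i).

\emph{Rigidity is necessary.} Suppose that $\Delta=\Omega_j-\Omega_l>0$. For $w>0$ put
\begin{equation}
g_m(w)=e^{im(\theta_j-\theta_l)}\,w\int_{-1}^1du\,
J_m\big(wr_j\sqrt{1-u^2}\big)J_m\big(wr_l\sqrt{1-u^2}\big)\,e^{iwu(z_j-z_l)}.
\end{equation}
From (\ref{inertial}),
\begin{equation}
[A_j^L(\sigma),A_l^L(\sigma')]=\frac L{4\pi}\sum_m\int_{-\infty}^\infty d\omega\,\sgn(\omega)\,g_m(|\omega|)\,
\hat\chi\big(L(\sigma+m\Omega_j-\omega)\big)\,\hat\chi\big(L(\sigma'-m\Omega_l+\omega)\big).
\end{equation}
Take $0<\sigma<\Delta$ and $\sigma'=\Delta-\sigma$. The arguments of the two factors $\hat\chi$ then add up to $L(m+1)\Delta$. Since $|g_m(w)|\le2w$ and $\hat\chi$ decreases rapidly, each term with $m\ne-1$ is bounded by a constant times $(1+|m|)(L|m+1|)^{-3}$. Only $m=-1$ survives the limit:
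\begin{equation}
[A_j^L(\sigma),A_l^L(\Delta-\sigma)]\longrightarrow-\frac1{4\pi}\,g_{-1}(\Omega_j-\sigma).
\label{shear}
\end{equation}
The function $g_{-1}$ extends to an entire function, and $|g_{-1}(w)|\sim r_jr_lw^3/3$ as $w\to0$. We can therefore choose $\sigma$ so that the limit is not zero.

If $R_j(\sigma)$ and $R_l(\sigma')$ both vanished, the Schwarz inequality would give
\[
|\langle A_j^LA_l^L\rangle|^2\le\langle A_j^LA_j^{L\dagger}\rangle\langle A_l^{L\dagger}A_l^L\rangle\longrightarrow C_{jj}(\sigma)\cdot0.
\]
The same holds in the opposite order, which contradicts (\ref{shear}). So no band containing $\sigma$ and $\sigma'$ has a rotating vacuum. Both frequencies lie in $(0,\Omega)$.

\emph{The geometric condition.} Let the array be rigid and have a rotating vacuum on every band in $(0,\Omega)$. Then $C\ge0$ on that interval, so $|C_{jl}|^2\le C_{jj}C_{ll}\to0$ as $\sigma\to0$. By (\ref{closed}), every pair must satisfy $D_+=D_-$.

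To solve this condition, write $t_\pm=\mu\pm\lambda$ and $\alpha=\Omega\mu+\theta_j-\theta_l$. The equation $F(t_+)=F(t_-)$ reads
\begin{equation}
\mu\lambda=r_jr_l\sin\alpha\,\sin\Omega\lambda.
\label{mu}
\end{equation}
Using it together with the derivative of (\ref{F}), we find
\begin{align}
D_+-D_-&=2\Omega r_jr_l\sin\alpha\left(\frac{\sin\Omega\lambda}{\Omega\lambda}-\cos\Omega\lambda\right),\label{diff}\\
D_++D_-&=2\lambda-2\Omega r_jr_l\cos\alpha\,\sin\Omega\lambda\;\ge\;2\lambda(1-v_jv_l).\label{sum}
\end{align}
If $\sin\alpha=0$, then $\mu=0$ by (\ref{mu}), and the pair is coplanar. Conversely, $F$ is even for a coplanar pair. Hence $D_+=D_-$ holds exactly when the pair is coplanar or $\tan\Omega\lambda=\Omega\lambda$.

The smallest positive root of the last equation is $\Omega\lambda=4.493\ldots$ On the other hand, $t_\pm^2\le(r_j+r_l)^2+(z_j-z_l)^2$. So $|z_j-z_l|\le4/\Omega$ implies $\Omega\lambda<\sqrt{20}=4.472\ldots$, and such a pair must be coplanar. This completes the proof of (ii), and it gives the necessity in (iii).

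For the sufficiency in (iii), let $N=2$ and $D_+=D_-=D$. By (\ref{closed}) and (\ref{sum}), for every $\sigma>0$,
\begin{equation}
|C_{12}|=\frac{|\sin\sigma\lambda|}{2\pi D}<\frac{\sigma}{2\pi(1-v_1v_2)}\le\frac{\gamma_1\gamma_2\sigma}{2\pi}=\sqrt{C_{11}C_{22}}.
\end{equation}
The second inequality follows from $(1-v_1v_2)^2-(1-v_1^2)(1-v_2^2)=(v_1-v_2)^2$. Thus $C>0$ at all frequencies, which proves (iii).

The exceptional pairs do occur. Fix the radii and a non-coplanar relative azimuth. As the axial separation grows from zero, $\Omega\lambda$ moves continuously from a value below $2$ to infinity, so it passes through every positive root.

\emph{Inequivalence.} Suppose that $R_j(\sigma)=0$ for one detector at one frequency, and put $X_L=A_j^L+A_j^{L\dagger}$. The Schwarz inequality gives $\langle(A_j^L)^2\rangle\to0$, and therefore
\begin{equation}
\langle X_L^2\rangle\longrightarrow C_{jj}(\sigma).
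\label{var}
\end{equation}
On the Minkowski Fock space, $X_L$ is the sum of the annihilation and creation operators of a one-particle vector $\eta_L$. By (\ref{packet}), $\|\eta_L\|^2\to V=C_{jj}+2R_j^M$. Also $\eta_L\to0$ weakly, because it concentrates on the null set $|\omega-m\Omega_j|=\sigma$.

It follows that $e^{isX_L}\to e^{-s^2V/2}$ weakly for every real $s$. This is immediate between coherent states, and they span a dense subspace. In any density matrix, the distribution of $X_L$ thus tends to a centred Gaussian of variance $V$. Consequently $\liminf\langle X_L^2\rangle\ge V>C_{jj}$, which contradicts (\ref{var}). This proves (v).

\section{Summary and discussion}
\label{summary}

We have shown that a rotating vacuum inequivalent to the Minkowski one, as sought in Ref.~\cite{source}, exists without boundaries. It is regular on the whole space-time, and it leaves arbitrarily many detectors unexcited on a band, provided that they rotate rigidly in a plane through the axis. The state depends on the array and on the band. It is not a ground state of the corotating Hamiltonian, so there is no conflict with Ref.~\cite{natzuka}.

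In this quantization the Bogolubov coefficients agree with the detector response. For one detector, Eqs.~(\ref{closed}) and (\ref{beta}) give, at every frequency of the band,
\begin{equation}
\frac{R^M}{\gamma}=\frac E{2\pi}\,\tr\beta^*\beta.
\end{equation}
The same relation holds for uniform acceleration, with the Planck factor in place of $\tr\beta^*\beta$.

The Trocheris--Takeno frame as a whole has no vacuum of this kind on all bands. Its angular velocity $\tanh(\Omega_0r)/r$ decreases strictly with $r$, so Eq.~(\ref{shear}) already obstructs any two of its observers at different radii. Its observers on two opposite generators of one cylinder do form rigid coplanar arrays, and (i) applies to them.

One question remains open. For three or more coplanar detectors, we have not proved that $C>0$ at every $\sigma>\Omega$. Diagonal dominance in (\ref{closed}) gives $C>0$ when $\sigma>\max_j\sum_{l\ne j}(\gamma_j\gamma_lD_{jl})^{-1}$, where $D_{jl}$ is the common value of $D_\pm$ for the pair. If this threshold is at most $\Omega$, as it is for well separated detectors, then (i) holds on every band. In the other cases, (iv) reduces the question to the eigenvalues of the matrix (\ref{closed}).

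\appendix
\section{Positivity for coplanar arrays}

We prove Eq.~(\ref{key}). Choose units with $\Omega=1$, and first let $0<\sigma<1$. In the rotating plane, detector $j$ has position ${\bf X}_j=(\xi_j,z_j)$, where $\xi_j=\pm r_j\in(-1,1)$. For a given pair, put $y=\xi_j\xi_l$ and $\rho=|{\bf X}_j-{\bf X}_l|$. We shall expand $C_{jl}$ in powers of $y$ and show that each coefficient is a positive definite function of ${\bf X}_j-{\bf X}_l$.

Introduce the entire functions
\[
\psi(s)=2-2\cos\sqrt s,\qquad h(s)=\frac{\sin\sigma\sqrt s}{\sqrt s}.
\]
The roots of (\ref{F}) are $\pm\sqrt s$, where $s=\rho^2+y\psi(s)$. Equation~(\ref{closed}) becomes
\begin{equation}
2\pi C_{jl}=\frac{h(s)}{1-y\psi'(s)}.
\label{S}
\end{equation}
This also covers the diagonal, where $\rho=s=0$. For fixed $\rho$ and small $y$, Lagrange's expansion \cite{ww} gives
\begin{equation}
\frac{h(s)}{1-y\psi'(s)}=\sum_{n=0}^\infty y^nf_n(\rho),\qquad
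f_n(\rho)=\frac1{n!}\,\frac{d^n}{ds^n}\big[\psi^nh\big]\Big|_{s=\rho^2}.
\label{lagrange}
\end{equation}
Since $\psi(s)=s+O(s^2)$, we have $f_n(0)=\sigma$ for all $n$.

To find the Fourier transform of $f_n$ in the plane, we use two identities:
\begin{gather}
(2-2\cos t)^n\sin\sigma t=\sum_{\nu=-n}^n(-1)^\nu\binom{2n}{n+\nu}\sin(\sigma+\nu)t,\\
\left(-\frac d{ds}\right)^n\frac{\sin\omega\sqrt s}{\sqrt s}
=\frac{n!}{(2n)!}\,\sgn(\omega)\int_0^\infty J_0(p\sqrt s)\,(\omega^2-p^2)_+^{n-1/2}\,p\,dp.
\end{gather}
The subscript $+$ means that the power is replaced by zero where its base is negative. The first identity is the binomial theorem. In the second, the coefficient of $(-s)^k$ on each side is $\omega^{2n+2k+1}(n+k)!/[k!\,(2n+2k+1)!]$. Together they give
\begin{equation}
f_n(\rho)=\frac1{(2n)!}\int_0^\infty J_0(p\rho)\,w_n(p)\,p\,dp,
\label{hankel}
\end{equation}
where
\begin{equation}
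w_n(p)=\sum_{\nu=-n}^n(-1)^{n-\nu}\binom{2n}{n+\nu}\sgn(\sigma+\nu)\big((\sigma+\nu)^2-p^2\big)_+^{n-1/2}.
\end{equation}

We claim that $w_n(p)\ge0$ for $p>0$. This is clear for $n=0$. For $n\ge1$ we use a sign-change argument of the kind familiar from the theory of Chebyshev systems \cite{karlin}. Write
\begin{equation}
w_n(p)=\sum_{\nu=-n}^n\epsilon_\nu H(u_\nu),
\end{equation}
with
\[
u_\nu=(\sigma+\nu)^2,\qquad
\epsilon_\nu=(-1)^{n-\nu}\binom{2n}{n+\nu}(\sigma+\nu),\qquad
H(u)=u^{-1/2}(u-p^2)_+^{n-1/2}.
\]
We need three facts.

First, $\sum_\nu\epsilon_\nu u_\nu^k=0$ for $0\le k\le n-1$. Indeed, this sum is the finite difference of order $2n$ of the polynomial $\sigma^{2k+1}$, whose degree is less than $2n$.

Second, $\epsilon_\nu$ has the same sign as $\prod_{k=1}^n(u_\nu-k^2)$. To see this, let $\kappa\in\{0,\dots,n\}$ be the integer part of $|\sigma+\nu|$. Because $0<\sigma<1$, either $\nu=\kappa$ and $\sigma+\nu>0$, or $\nu=-\kappa-1$ and $\sigma+\nu<0$. In both cases $\epsilon_\nu$ has the sign $(-1)^{n-\kappa}$. The product has exactly $n-\kappa$ negative factors and no zero factor.

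Third, the divided differences of $H$ of order $n$ are non-negative on $(0,\infty)$. For $u>p^2$ we have $H(u)=u^{n-1}G(1/u)$, with $G(w)=(1-p^2w)^{n-1/2}$. The identity
\[
\frac{d^n}{du^n}\big[u^{n-1}G(1/u)\big]=(-1)^nu^{-n-1}G^{(n)}(1/u),
\]
which can be checked on each power of $w$, gives
\begin{equation}
H^{(n)}(u)=\tfrac12\cdot\tfrac32\cdots\left(n-\tfrac12\right)\,p^{2n}\,u^{-n-1/2}(u-p^2)^{-1/2}>0.
\end{equation}
Moreover, $H$ is of class $C^{n-1}$ and vanishes for $u\le p^2$. So $H^{(n-1)}$ is non-decreasing, which implies the assertion.

Now let $Y$ be the polynomial of degree at most $n-1$ that agrees with $H$ at $1^2,2^2,\dots,n^2$. By the first fact and Newton's remainder formula,
\begin{equation}
w_n(p)=\sum_\nu\epsilon_\nu\big[H(u_\nu)-Y(u_\nu)\big]
=\sum_\nu H[1^2,\dots,n^2,u_\nu]\;\epsilon_\nu\prod_{k=1}^n(u_\nu-k^2),
\end{equation}
where $H[\cdots]$ denotes the divided difference. Every term is non-negative by the second and third facts. This proves the claim.

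Equation~(\ref{hankel}) now gives $|f_n(\rho)|\le f_n(0)=\sigma$, so the series (\ref{lagrange}) converges for all $|y|<1$. For $\rho>0$, its left side is real analytic on $-1<y<1$, because the positive root of $F$ is unique and simple there. The expansion therefore holds on that whole interval. For $\rho=0$, both sides equal $\sigma/(1-y)$.

Finally, $J_0(p\rho)$ is the angular average of $e^{i{\bf p}\cdot({\bf X}_j-{\bf X}_l)}$. For any $e\in\mathbb C^N$ we obtain
\begin{equation}
\sum_{j,l}\bar e_jC_{jl}e_l=\frac1{4\pi^2}\sum_{n=0}^\infty\frac1{(2n)!}\int d^2p\;w_n(|{\bf p}|)\,
\Big|\sum_le_l\,\xi_l^n\,e^{-i{\bf p}\cdot{\bf X}_l}\Big|^2.
\end{equation}
All the terms are non-negative. The term $n=0$ is the quadratic form of $C^{(0)}_{jl}=\sin(\sigma\rho)/(2\pi\rho)$, the matrix of the array at rest. Hence $C\ge C^{(0)}$ for $0<\sigma<1$, and by continuity also for $\sigma=1$.

For every $\sigma>0$, the weight $w_0$ is positive on the disc $|{\bf p}|<\sigma$. Exponentials with distinct ${\bf X}_l$ are linearly independent on that disc, so $C^{(0)}>0$. This proves (\ref{key}).

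\begin{thebibliography}{99}

\bibitem{unruh} S.~A. Fulling, Phys. Rev. D {\bf 7}, 2850 (1973); W.~G. Unruh, Phys. Rev. D {\bf 14}, 870 (1976); B.~S. DeWitt, in {\it General Relativity: An Einstein Centenary Survey}, edited by S.~W. Hawking and W. Israel (Cambridge University Press, 1979).

\bibitem{takeno} M.~G. Trocheris, Philos. Mag. {\bf 40}, 1143 (1949); H. Takeno, Prog. Theor. Phys. {\bf 7}, 367 (1952).

\bibitem{letaw} G. Denardo and R. Percacci, Nuovo Cimento B {\bf 48}, 81 (1978); J.~R. Letaw and J.~D. Pfautsch, Phys. Rev. D {\bf 22}, 1345 (1980).

\bibitem{davies} P.~C.~W. Davies, T. Dray and C.~A. Manogue, Phys. Rev. D {\bf 53}, 4382 (1996), arXiv:gr-qc/9601034.

\bibitem{source} V.~A. De Lorenci, R.~D.~M. De Paola and N.~F. Svaiter, {\it The rotating detector and vacuum fluctuations}, arXiv:hep-th/0005171.

\bibitem{natzuka} S. Natzuka Junior, C.~A.~D. Zarro and M.~S. Soares, {\it Field quantization in rotating frames: coordinate covariance and the circular-detector response}, arXiv:2609.10390.

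\bibitem{leinaas} J.~I. Korsbakken and J.~M. Leinaas, {\it The Fulling-Unruh effect in general stationary accelerated frames}, arXiv:hep-th/0406080.

\bibitem{hotta} M. Hotta, R. Sch\"utzhold and W.~G. Unruh, {\it On the partner particles for moving mirror radiation and black hole evaporation}, arXiv:1503.06109.

\bibitem{watson} G.~N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944), \S8.7.

\bibitem{parrott} S. Parrott, J. Funct. Anal. {\bf 30}, 311 (1978); C. Davis, W.~M. Kahan and H.~F. Weinberger, SIAM J. Numer. Anal. {\bf 19}, 445 (1982).

\bibitem{ww} E.~T. Whittaker and G.~N. Watson, {\it A Course of Modern Analysis}, 4th ed. (Cambridge University Press, 1927), \S7.32. The form used here follows by applying the theorem to a primitive of $h$ and differentiating with respect to $\rho^2$.

\bibitem{karlin} S. Karlin and W.~J. Studden, {\it Tchebycheff Systems: With Applications in Analysis and Statistics} (Interscience, 1966).

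\end{thebibliography}

\end{document}
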